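# Electroweak Stability and Minimal Discovery Luminosities for Singlet Scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** How visible can a heavy scalar be without destabilizing the electroweak scale? We answer this question for any number of real singlets with any renormalizable potential. For given masses $m_i$ and squared Higgs admixtures $w_i$, the smallest possible tree-level tuning is exactly $(\sum w_im_i^2)(\sum w_i/m_i^2)$. Together with a one-loop sum rule, this gives the largest mixing compatible with stability, and we construct the potential that attains it. At the tree-level tuning of the seesawic model of Cankoçak, Demir, Karahan and Şen, and with a cutoff ten times the scalar mass, the optimal production rate exceeds theirs by a factor of 340 at 800 GeV and $1.3\times10^4$ at 2 TeV. The momentum sum rule also shows that their four-lepton yield is too large: at 800 GeV their model needs more than $10^3\ {\rm ab}^{-1}$ at the FCC-hh, rather than $5.2\ {\rm ab}^{-1}$. With their backgrounds, a leading-order estimate shows that an optimal singlet with tuning at most 2 needs about $0.9\ {\rm ab}^{-1}$ at 800 GeV, and can be discovered up to about 1.07 TeV with $20\ {\rm ab}^{-1}$.

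## 1 Introduction

A gauge-singlet scalar is produced at colliders through its coupling to the Higgs field of the Standard Model (SM). The same coupling transmits its large mass to the electroweak scale. Stability of that scale therefore limits the production rate and sets a minimum luminosity for discovery.

Cankoçak, Demir, Karahan and Şen [1] studied this connection for one $Z_2$-symmetric singlet with the seesawic coupling
$$\lambda_{HS}=m_H^2/m_S^2 \tag{1}$$
and quartic coupling $\lambda_S=0.1$. From a simulation of the $ZZ\to4\ell$ channel at 100 TeV they reported a $5\sigma$ reach of 870 GeV with $20\ {\rm ab}^{-1}$, and a discovery luminosity of $5.2\ {\rm ab}^{-1}$ at 800 GeV. The scheme was later applied to dark matter [2]. Relation (1) is, however, only one choice of coupling, and it leaves a general question open:

> Among all singlet sectors that keep the electroweak scale stable, which is the easiest to discover, and what luminosity does it need?

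Several ingredients are known. Buttazzo, Sala and Tesi [3] expressed the mixing of one singlet through the doublet entry of the mass matrix. The parametric laws $\theta\propto1/M$ and $\theta\propto1/M^2$ for the mixing angle at mass $M$ are discussed in [4]. Tuning caused by singlet mixing has been studied in supersymmetry [5], and logarithmic corrections from singlets in [6]. Collider projections [3,4,7,8], including the most recent ones [9,10], determine which mixings can be detected. To our knowledge, the exact set of masses and mixings compatible with a given degree of stability has not been determined. We proceed in three steps:

1. In Secs. 2 and 3 we find the minimal tuning for an arbitrary scalar spectrum, and a potential that attains it.
2. In Sec. 4 we include the logarithmic corrections and obtain the optimal mixing. We also show that singlets with separate parities, as in [1], obey the much stronger restriction $\sin^2\theta=O(M^{-6})$.
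3. In Sec. 5 we derive a bound on the energy and luminosity needed for discovery, correct the signal normalization of [1], and evaluate the minimal luminosities of the four-lepton search.

Sec. 6 summarizes the results. No new simulation is used.

## 2 The Model

Let $S_1,\dots,S_N$ be real singlets and let $X=H^\dagger H$. The general renormalizable potential is
$$V=m_H^2X+\lambda_HX^2+X\,P(S)+U(S), \tag{2}$$
where $P$ and $U$ are polynomials of degree at most two and four, and $P(0)=0$. We expand around a minimum as $X=(v+h)^2/2$ and $S_j=u_j+s_j$, with $v=246.2$ GeV. The mass matrix $\mathcal M^2$ of $(h,s_1,\dots,s_N)$ is taken to be positive definite, and we write $G=(\mathcal M^2)^{-1}$. Since $\partial V/\partial X=0$ at the minimum,
$$\mathcal M^2_{hh}=2\lambda_Hv^2,\qquad \mathcal M^2_{hj}=v\,a_j,\qquad a_j\equiv\partial_jP(u). \tag{3}$$

The eigenstate $h_i$ has mass $m_i$ and squared overlap $w_i$ with $h$, so that $\sum_iw_i=1$. Its production cross section through SM couplings is $w_i$ times that of an SM Higgs boson of the same mass. For one singlet, $w_2=\sin^2\theta$. The state $h_1$ is the observed boson, with $m_1\equiv m=125.5$ GeV as implied by the inputs of [1]. We use the moments
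$$\langle m^{2k}\rangle\equiv\sum_iw_im_i^{2k}=\big[(\mathcal M^2)^k\big]_{hh}. \tag{4}$$

As in [1], power divergences are assumed to be removed by the ultraviolet completion. The heavy sector can still affect $v$ at tree level and through logarithmic loop corrections. We take these in turn.

## 3 Tree-Level Stability

We use the standard measure [11]
$$\Delta=\max_p|D_p|,\qquad D_p=\frac{p}{v^2}\frac{\partial v^2}{\partial p}, \tag{5}$$
where $p$ runs over the coefficients of the monomials in (2). The SM has $\Delta=1$.

Let $V_p$ be the term of $V$ proportional to $p$. Under $p\to(1+\epsilon)p$, the minimum moves by $-\epsilon\,G\,\nabla V_p$ to first order. Hence
$$D_p=-\frac2v\Big(G_{hh}\,\partial_hV_p+\sum_jG_{hj}\,\partial_jV_p\Big). \tag{6}$$

### 3.1 A Sum Rule for the Tuning

For $p=\lambda_H$ we have $\partial_hV_p=\lambda_Hv^3$ and $\partial_jV_p=0$. Equations (3), (4) and (6) give
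$$\Delta\ \ge\ -D_{\lambda_H}=\mathcal M^2_{hh}\,G_{hh}=\langle m^2\rangle\langle m^{-2}\rangle . \tag{7}$$
The right-hand side contains only masses and production strengths. It is unchanged by shifts and rotations of the singlets, and no expansion in the mixing has been made.

### 3.2 The Least-Tuned Potential

We now show that (7) can be saturated for every spectrum. Let arbitrary $m_i>0$ and $w_i\ge0$ with $\sum w_i=1$ be given. Choose an orthogonal matrix $O$ with first row $(\sqrt{w_i})$, and set $\mathcal M^2=O\,{\rm diag}(m_i^2)\,O^T$. A rotation of the singlets diagonalizes the singlet block without changing the $w_i$. Denote the resulting entries by $\mathcal M^2_{hh}=A$, $\mathcal M^2_{hj}=va_j$ and $\mathcal M^2_{jj}=\mu_j^2>0$. With $Y=X-v^2/2$, define
$$V_\star=\frac{A}{2v^2}Y^2+Y\sum_ja_jS_j+\frac12\sum_j\mu_j^2S_j^2 . \tag{8}$$
For one singlet this is a model of the type introduced by Hill and van der Bij [12].

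The potential equals $\frac12z^T\mathcal M^2z$ with $z=(Y/v,S_1,\dots,S_N)$. Its global minimum is therefore at $Y=S_j=0$. Since $Y/v=h+h^2/2v$, its mass matrix is the prescribed one.

The nonconstant monomials of (8) have coefficients $\lambda_H=A/2v^2$, $m_H^2=-A/2$, $a_j$, $\mu_j^2/2$, and the tadpoles $t_j=-a_jv^2/2$. Equation (6) gives
$$D_{m_H^2}=-D_{\lambda_H}=AG_{hh},\qquad D_{a_j}=-D_{t_j}=-va_jG_{hj}\equiv\eta_j,\qquad D_{\mu_j^2}=0 . \tag{9}$$
The $(h,j)$ and $(h,h)$ entries of $G\mathcal M^2=1$ imply
$$\eta_j=\frac{v^2a_j^2G_{hh}}{\mu_j^2}\ge0,\qquad AG_{hh}=1+\sum_j\eta_j . \tag{10}$$
Thus $AG_{hh}$ is the largest sensitivity. Combining this with (7), we obtain
$$\boxed{\ \min\Delta=\Big(\sum_iw_im_i^2\Big)\Big(\sum_i\frac{w_i}{m_i^2}\Big)\ } \tag{11}$$
where the minimum is over all potentials (2) with the given masses and mixings.

## 4 One-Loop Corrections and Allowed Mixings

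### 4.1 The Logarithmic Correction

The leading logarithm in the scalar one-loop potential [13] is
$$\delta V=-\frac{L_\Lambda}{64\pi^2}\,{\rm tr}\,\mathcal M^4(X,S),\qquad L_\Lambda=\ln\frac{\Lambda^2}{Q^2}. \tag{12}$$
Here $\Lambda$ is the cutoff, $Q$ is the scale of the heavy sector, and the trace includes the Goldstone bosons. The doublet–singlet entries contribute $4X\sum_j(\partial_jP)^2$ to the trace. By (3), $v^2\sum_ja_j^2=(\mathcal M^4)_{hh}-(\mathcal M^2_{hh})^2$. The doublet–singlet loop therefore gives
$$\delta m_H^2=-\frac{L_\Lambda}{16\pi^2}\sum_ja_j^2=-\frac{L_\Lambda}{16\pi^2v^2}\Big(\langle m^4\rangle-\langle m^2\rangle^2\Big). \tag{13}$$
This correction is also fixed by the spectrum. As is usual for such criteria [1,6], we do not rely on cancellations between different loops. We require
$$\Delta\le\Delta_0,\qquad |\delta m_H^2|\le m^2/2, \tag{14}$$
where $m^2/2$ is the SM value of $|m_H^2|$.

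A general potential has further loops, which can only add restrictions. For $V_\star$, no further correction grows with the heavy masses. Indeed, with $y=m_H^2+\sum a_jS_j$, the rest of the field-dependent trace is $4y^2+24\lambda_HXy+48\lambda_H^2X^2$. Positivity of $\mathcal M^2$ gives $\sum a_j^2/\mu_j^2<2\lambda_H$. These terms therefore produce only relative corrections of order $\lambda_HL_\Lambda/4\pi^2$, as in the SM.

### 4.2 The Optimal Mixing

Using $\sum w_i=1$, the two combinations of moments can be written as sums over pairs:
$$\begin{aligned}\langle m^2\rangle\langle m^{-2}\rangle-1&=\sum_{i<j}w_iw_j\frac{(m_i^2-m_j^2)^2}{m_i^2m_j^2},\\ \langle m^4\rangle-\langle m^2\rangle^2&=\sum_{i<j}w_iw_j(m_i^2-m_j^2)^2 .\end{aligned} \tag{15}$$
Let $W$ be the total weight of the states with $m_j\ge M$, where $M>m$. All terms in (15) are nonnegative, so we may keep only the pairs formed by $h_1$ and one of these states. The mass factors in those terms increase with $m_j$. Equations (7), (13) and (14) then give
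$$\boxed{\ w_1W\le\eta(M)\,\frac{m^2M^2}{(M^2-m^2)^2},\qquad \eta(M)=\min\Big\{\Delta_0-1,\ \frac{8\pi^2v^2}{L_\Lambda M^2}\Big\}\ } \tag{16}$$

This bound cannot be improved. For one singlet of mass $M$ no term is dropped in (15), and $V_\star$ attains equality in (16) while satisfying (14).

From now on all new scalars have masses of at least $M$, and $h_1$ is mostly doublet, so that $w_1=1-W\ge1/2$. Then $W\le w_{\max}(M)$, where $w_{\max}$ is the smaller root of $w(1-w)=\eta\,m^2M^2/(M^2-m^2)^2$. Adding more singlets cannot increase the total mixing.

### 4.3 Comparison with the Seesawic Scheme

Suppose that each singlet has its own parity. Then $V$ is a quadratic polynomial in $X$ and the $S_j^2$. Write its quartic self-couplings as $\lambda_jS_j^4/4$.

If $u_j=0$, the field $s_j$ does not mix and $G_{hj}=0$. If $u_j\ne0$, stationarity gives $\mathcal M^2_{jj}=2\lambda_ju_j^2$, and (6) gives $D_{\lambda_j}=-G_{hj}\mathcal M^2_{jj}u_j/v$. Summing $G_{hj}^2$ over $j$ yields a third sum rule,
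$$\langle m^{-4}\rangle-\langle m^{-2}\rangle^2=2v^2\sum_{u_j\neq0}\frac{\lambda_jD_{\lambda_j}^2}{(\mathcal M^2_{jj})^3}. \tag{17}$$
By the pair expansion, the left side is at least $W(1-W)(m^{-2}-M^{-2})^2$. The squared overlap of $s_j$ with $h_1$ is at most $W$, so $\mathcal M^2_{jj}\ge(1-W)M^2$. It follows that
$$W(1-W)^4\le\frac{2\Delta^2v^2m^4}{M^2(M^2-m^2)^2}\sum_{u_j\ne0}\lambda_j . \tag{18}$$
At fixed tuning and quartic couplings, the mixing thus falls as $M^{-6}$. For one singlet, (17) gives, up to relative corrections of order $w_2$,
$$w_2=\frac{2\lambda_SD_{\lambda_S}^2v^2m^4}{M^2(M^2-m^2)^2}. \tag{19}$$

The Appendix shows that the model of [1] has $\Delta\simeq|D_{\lambda_S}|\simeq1/(1-2\lambda_S)=5/4$. It therefore essentially saturates (18), but it lies far below the general optimum:
$$\frac{w_{\max}}{w_{\rm seesaw}}\simeq3.4\times10^3\;\eta(M)\Big(\frac{M}{\rm TeV}\Big)^4 . \tag{20}$$
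This is the ratio of production rates at any collider. It does not depend on parton distributions or detector effects.

Table 1 shows three choices of the stability conditions:

- **A:** $\Delta_0=5/4$, as in the seesawic model, and $\Lambda=10M$ ($L_\Lambda=4.6$).
- **B:** $\Delta_0=2$ and $\Lambda=10M$.
- **C:** $\Delta_0=5/4$ and a Planckian cutoff ($L_\Lambda=72$, without resummation).

**Table 1.** Squared mixing of the seesawic singlet, and the optimal values $w_{\max}$.

| $M$ (GeV) | seesawic | A | B | C |
|---|---|---|---|---|
| 800 | $1.89\times10^{-5}$ | $6.5\times10^{-3}$ | $2.66\times10^{-2}$ | $2.7\times10^{-3}$ |
| 1000 | $4.86\times10^{-6}$ | $4.1\times10^{-3}$ | $1.65\times10^{-2}$ | $1.1\times10^{-3}$ |
| 1200 | $1.61\times10^{-6}$ | $2.8\times10^{-3}$ | $8.1\times10^{-3}$ | $5.2\times10^{-4}$ |
| 2000 | $7.41\times10^{-8}$ | $9.9\times10^{-4}$ | $1.0\times10^{-3}$ | $6.6\times10^{-5}$ |

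Even with a Planckian cutoff, the gain ranges from 140 to 890.

The gain does not require a dimensionful portal coupling. Consider two singlets with one common parity,
$$V=m_H^2X+\lambda_HX^2+\frac au S_1S_2X+\frac{\mu^2}{2}S_2^2+\frac{M_1^2}{8u^2}\big[(S_1^2-u^2)^2+S_2^4\big], \tag{21}$$
which is bounded below for $\lambda_HM_1^2>a^2$. As $u\to\infty$, the portal coupling $a/u$ falls below the seesawic value (1) in magnitude. The ratio $S_1/u$ freezes at 1, and $v^2\to-m_H^2/(\lambda_H-a^2/2\mu^2)$. The limit is the one-singlet model (8), up to a shift of $S_2$, plus a decoupled scalar. With $\eta_1=a^2/(2\mu^2\lambda_H-a^2)$, the nonzero sensitivities tend in magnitude to $1$, $1+\eta_1$, $2\eta_1$ and $\eta_1$. For $\eta_1\le1$, which covers A, B and C, this model approaches the optimum (16).

## 5 Collider Phenomenology

We work at leading order and treat the heavy scalar as a narrow resonance.

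### 5.1 Energy and Luminosity Required for Discovery

The gluon-fusion cross section for unit mixing is [14]
$$\sigma_{gg}=\frac{\alpha_s^2|F|^2}{576\pi v^2}\,\Phi(\tau),\qquad \Phi(\tau)=\int_\tau^1\frac{dx}{x}f(x)f(\tau/x),\qquad\tau=\frac{M^2}{s}. \tag{22}$$
Here $f(x)=xg(x)$ is the gluon momentum density, $F$ is the top-loop form factor given in the Appendix, and $1/(576\pi v^2)=3.55$ pb.

We assume only that $f$ is nonnegative and nonincreasing, as it is at these scales. Let $p_g=\int_0^1f\,dx$. The set on which $f>t$ is an interval from $0$ to some $b(t)$, and $\int_0^\infty b(t)\,dt=p_g$. Writing $f$ as the integral of the corresponding step functions, and using $\ln y\le y/e$, we find
$$\Phi(\tau)=\int_0^\infty\! dt\int_0^\infty\! dt'\,\max\Big\{0,\ \ln\frac{b(t)b(t')}{\tau}\Big\}\le\frac{p_g^2}{e\,\tau}. \tag{23}$$
For $M\ge800$ GeV we have $|F|^2\le1.24$. With the generous value $\alpha_s\le0.12$, this gives $\sigma_{gg}\le24\ {\rm fb}\times p_g^2/\tau$.

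The Appendix derives the corresponding bound $8.2\ {\rm fb}\times p_q^2/\tau$ for vector boson fusion, at leading power in $m_W^2/M^2$. Here $p_q$ is the momentum fraction of quarks and antiquarks. The momentum sum rule $p_g+p_q\le1$ then gives, for the two processes together,
$$\sigma(M)\le\sigma_*\frac{s}{M^2},\qquad\sigma_*=24\ {\rm fb}. \tag{24}$$

Let $\nu$ be the expected number of heavy scalars produced in this way with luminosity $\mathcal L$. With probability $e^{-\nu}$ none is produced, and a direct search sees only background. A search with false-alarm probability $\alpha$ therefore succeeds with probability at most $1-(1-\alpha)e^{-\nu}$. A 50% chance of a $5\sigma$ discovery requires $\nu>0.69$. Summing (24) over the heavy states gives
$$\mathcal L\,s>\frac{0.69\,M^2}{\sigma_*W}\ \ge\ \frac{0.69\,M^2}{\sigma_*\,w_{\max}(M)} . \tag{25}$$

This necessary condition holds for every decay channel and every analysis of fusion production. Its right side grows as $M^4$ while the tree-level condition controls (16), and as $M^6$ beyond. For the seesawic model, (19) gives growth as $M^8$:
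$$\mathcal L\gtrsim0.6\ {\rm fb}^{-1}\Big(\frac{M}{\rm TeV}\Big)^8\Big(\frac{100\ {\rm TeV}}{\sqrt s}\Big)^2 . \tag{26}$$
Even a background-free search cannot discover that singlet above 1.8 TeV at the HL-LHC, or above 3.7 TeV at the FCC-hh.

### 5.2 The Seesawic Four-Lepton Yield

The selected signal and the discovery luminosity are
$$N_S=\mathcal L\,w_2\,\sigma\,{\rm BR}_{ZZ}\,b_{4\ell}\,\varepsilon,\qquad \mathcal L_{5\sigma}=25\,\mathcal L\,\frac{N_S+N_B}{N_S^2}. \tag{27}$$
Here $b_{4\ell}=(0.0673)^2=4.53\times10^{-3}$ is the probability that both $Z$ bosons decay to electrons or muons, and $\varepsilon$ is the selection efficiency. The significance is $N_S/\sqrt{N_S+N_B}$, as in [1].

For $M=800$ GeV, $\sqrt s=100$ TeV and $20\ {\rm ab}^{-1}$, Ref. [1] reports ${\rm BR}_{ZZ}=0.24$, $\varepsilon=0.284$, $N_B=4857$ and $N_S=778$. The model has $w_2=1.89\times10^{-5}$, and (24) gives $\sigma\le375$ pb. There can therefore be at most 155 four-lepton events before any cuts. After the cuts,
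$$N_S\le44,\qquad\mathcal L_{5\sigma}>1.2\times10^3\ {\rm ab}^{-1}. \tag{28}$$

The reported yield is thus incompatible with the stated couplings. As an independent check, 778 events would require $\sigma=6.7$ nb. This is eight times the cross section of the 125 GeV Higgs boson at the same collider, which is about 0.8 nb [15]. We have not traced the origin of the discrepancy. Below we use only the backgrounds and efficiency of [1].

### 5.3 Minimal Four-Lepton Luminosities

Let $x_k=m_k^2/M^2$ and $\rho(x)=\sqrt{1-4x}\,(1-4x+12x^2)$. In units of $w_2M^3/(32\pi v^2)$, the widths in the optimal model are
$$\begin{aligned}&\Gamma_{ZZ}=\rho(x_Z),\qquad\Gamma_{WW}=2\rho(x_W),\qquad\Gamma_{t\bar t}=12x_t(1-4x_t)^{3/2},\\ &\Gamma_{h_1h_1}=(1-w_2)^2(1+2x_1)^2\sqrt{1-4x_1}.\end{aligned} \tag{29}$$
The first three are the SM expressions [14] and are common to all singlet models. The last follows from the vertex derived in the Appendix.

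Between 800 and 2000 GeV, $\Gamma_{h_1h_1}$ is less than one third of the sum of the others. No other potential can therefore raise ${\rm BR}_{ZZ}$ by more than a factor $4/3$. By (16) and (27), the model (8) comes within a factor $16/9$ of the smallest luminosity at which any stable singlet sector can appear as a singly produced narrow four-lepton resonance of mass $M$.

Absolute luminosities require a value for $\Phi$, and the numbers that follow are leading-order estimates rather than bounds. At fixed factorization scale, $\Phi$ depends only on $\tau$. A mass of 962 GeV at 100 TeV has the same $\tau$ as 125 GeV at 13 TeV. For the latter, Ref. [16] gives a leading-order cross section of 16.0 pb, with $\alpha_s\simeq0.125$ and $|F|^2\simeq1.06$. Equation (22) then gives $\Phi\simeq270$. The total cross sections of 48.6 pb at 13 TeV and 54.7 pb at 14 TeV [16] fix the local slope:
$$\Phi\simeq270\,(962\ {\rm GeV}/M)^{1.6}. \tag{30}$$

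We use (30) between 800 and 1200 GeV with $\alpha_s=0.095$. We neglect the change of factorization scale, which is formally of higher order. The efficiency in [1] rises from 0.284 at 800 GeV to 0.374 at 2 TeV, and we take 0.284 throughout. We multiply it by $(2/\pi)\arctan(60\ {\rm GeV}/\Gamma)$, the part of the Breit–Wigner peak inside the $\pm30$ GeV window of [1]. This factor is at least 0.88 in all cases. The results are given in Table 2.

**Table 2.** Four-lepton search at 100 TeV. Yields refer to $20\ {\rm ab}^{-1}$, and $N_B$ is from [1]. The last four rows give $N_S$, followed in parentheses by $\mathcal L_{5\sigma}$ in ${\rm ab}^{-1}$.

| $M$ (GeV) | 800 | 1000 | 1200 |
|---|---|---|---|
| $\lvert F\rvert^2$ | 1.24 | 0.74 | 0.47 |
| $\sigma_{gg}$ (pb) | 14.4 | 6.0 | 2.9 |
| ${\rm BR}_{ZZ}$ | 0.217 | 0.226 | 0.233 |
| $N_B$ | 4857 | 3541 | 2935 |
| seesawic | 1.5 ($1\times10^6$) | 0.17 ($6\times10^7$) | 0.028 ($2\times10^9$) |
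| A | 510 (10) | 138 (96) | 46 (690) |
| B | 1930 (0.9) | 510 (7.8) | 126 (97) |
| C | 215 (55) | 37 ($1.3\times10^3$) | 8.8 ($1.9\times10^4$) |

At equal tree-level tuning (case A), the discovery luminosity at 800 GeV falls by a factor of about $10^5$ relative to the seesawic model. Logarithmic interpolation gives a reach, with $20\ {\rm ab}^{-1}$, of about 860 GeV in case A and about 1070 GeV in case B. Only case B surpasses the figures printed in [1], which rest on the excessive yield of Sec. 5.2. Above 1020 GeV case B is limited by the loop condition, so allowing more tree-level tuning does not extend the reach.

Table 2 omits vector boson fusion and QCD corrections, which increase both signal and background. It also omits interference with the continuum, which can be significant [17]. The benchmark tables of [7] correspond to a larger $\sigma_{gg}$, about 90 pb near 800 GeV. That normalization would lower the luminosities in Table 2, but it is still 70 times below the value needed in [1]. None of these effects changes (11), (16) or (20).

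## 6 Conclusion

We have determined which masses and mixings of singlet scalars satisfy the stability conditions (14). The minimal tree-level tuning is $\langle m^2\rangle\langle m^{-2}\rangle$, and the doublet–singlet loop is proportional to the variance of $m^2$. These relations hold for any number of singlets and give the optimal bound (16). One linearly coupled singlet attains it.

The small rate of the seesawic model follows from its parity, which forces $\sin^2\theta=O(M^{-6})$ at fixed tuning. Stability alone permits rates two to four orders of magnitude larger between 0.8 and 2 TeV. The seesawic singlet lies far beyond the four-lepton search proposed for it. For an optimal singlet with $\Delta\le2$ and $\Lambda=10M$, we estimate that the same search gives a discovery at 800 GeV with about $0.9\ {\rm ab}^{-1}$, and reaches about 1.07 TeV with the full FCC-hh data set.

We have held the search fixed in order to isolate the role of stability. Other final states and lepton colliders can be more sensitive [4,8,10]. For any such projection, comparison with $w_{\max}(M)$ gives the largest mass at which a stable singlet can be found.

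## 7 Appendix

**Sensitivities of the seesawic model.** The potential of [1] has $P=\lambda_{HS}S^2/2$ and $U=m_S^2S^2/2+\lambda_SS^4/4$. With $\langle S\rangle=v_S$, stationarity requires
$$m_H^2=-\lambda_Hv^2-\tfrac12\lambda_{HS}v_S^2,\qquad m_S^2=-\lambda_Sv_S^2-\tfrac12\lambda_{HS}v^2 .$$
The mass matrix has diagonal entries $A=2\lambda_Hv^2$ and $C=2\lambda_Sv_S^2$, and off-diagonal entry $B=\lambda_{HS}vv_S$. This reproduces the expression for $\tan2\theta$ in [1]. The matrix printed there has $B/2$, which would lower the rate further.

Define $\eta_1=B^2/(AC-B^2)$ and $\xi=(1+\eta_1)\lambda_{HS}v_S^2/A$. Equation (6) gives
$$D_{\lambda_H}=-1-\eta_1,\quad D_{\lambda_S}=\xi,\quad D_{\lambda_{HS}}=\eta_1-\xi,\quad D_{m_H^2}=1+\eta_1+\xi,\quad D_{m_S^2}=-\eta_1-\xi .$$
Relation (1) becomes $\lambda_{HS}v_S^2(\lambda_S-\frac12)=(\lambda_H-\frac12\lambda_{HS}^2)v^2$. For $\lambda_H=0.13$ and $\lambda_S=0.1$, the small solution is $\lambda_{HS}=-0.325\,v^2/v_S^2$. It equals $-4.9\times10^{-3}$ at $v_S=2$ TeV, in agreement with Table 1 of [1].

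For $M\ge800$ GeV we have $\eta_1<10^{-3}$, so $-\xi=\Delta=5/4$ to within 0.2%. At 800 GeV, $|B|=2711\ {\rm GeV}^2$ and $C-A=6.24\times10^5\ {\rm GeV}^2$. Hence $\sin^2\theta=1.89\times10^{-5}$, which confirms (19).

**Trilinear vertex.** For one singlet, write $h=c\,h_1+s_\theta h_2$ with $c=\cos\theta$ and $s_\theta=\sin\theta$. The cubic part of (8) is
$$\frac{h^2}{2v}(Ah+vaS)=\frac{h^2}{2v}\big(m^2c\,h_1+M^2s_\theta h_2\big).$$
The $h_2h_1h_1$ vertex is therefore $g_{211}=c^2s_\theta(M^2+2m^2)/v$. The width $g_{211}^2\sqrt{1-4x_1}/(32\pi M)$ is the one given in (29).

**Form factor.** With $m_t=172.5$ GeV and $\beta=\sqrt{1-4x_t}$,
$$F=6x_t\Big[1-\frac{\beta^2}{4}\Big(\ln\frac{1+\beta}{1-\beta}-i\pi\Big)^2\Big].$$

**Vector boson fusion.** At leading power in $m_W^2/M^2$, the partonic $WW$-fusion cross section for unit mixing is [4,14]
$$\hat\sigma=\frac{m_W^4}{16\pi^3v^6}\,k(r),\qquad k(r)=(1+r)\ln\frac1r-2(1-r),$$
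where $r=\tau/(x_ax_b)\le1$ and $x_a,x_b$ are the parton momentum fractions. The prefactor is 0.147 pb. The function $r\,k(r)$ has its maximum near $r=0.12$, where it is below 0.074. Thus $\hat\sigma\le10.9\ {\rm fb}\times x_ax_b/\tau$.

Let $p_\pm$ be the momentum fractions of the partons that emit $W^\pm$. Integration over the distributions gives a factor $2p_+p_-\le p_q^2/2$. For $ZZ$ fusion, each quark line carries the relative factor $2(g_L^2+g_R^2)/\cos^2\theta_W<1/2$, where $g_L=T_3-e_q\sin^2\theta_W$ and $g_R=-e_q\sin^2\theta_W$. This adds at most $p_q^2/4$. The sum is below $8.2\ {\rm fb}\times p_q^2/\tau$.
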